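\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Mov}{\overline{\mathrm{Mov}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title[A short proof of the movable cone theorem]{A short proof of the movable cone theorem for Calabi--Yau complete intersections of products of projective spaces}
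\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y\'a\~nez determined the birational automorphism group of a general Calabi--Yau complete intersection $X$ of ample divisors in a product of projective spaces, and proved the Kawamata--Morrison conjecture for it. His argument rests on Coxeter groups and on the decomposition of birational maps into flops. We give a short proof that needs neither. A Lefschetz pencil shows that $\Aut(X)$ is trivial, which is more than the original theorem asserts. The description of $\Bir(X)$ and of the movable cone then follows from elementary intersection numbers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over $\C$. By a Calabi--Yau manifold we mean a smooth projective variety $X$ with $K_X\sim0$ and $h^1(\OO_X)=0$. Its nef and movable cones can be far from polyhedral, and the Kawamata--Morrison conjecture predicts that the symmetries of $X$ account for this.

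\begin{conjecture}[\cite{Mor93}, \cite{Kaw97}]\label{conj}
For a Calabi--Yau manifold $X$, each of the following actions has a rational polyhedral fundamental domain:
\begin{enumerate}
\item[(a)] the action of $\Aut(X)$ on $\Nef(X)\cap\Eff(X)$;
\item[(b)] the action of $\Bir(X)$ on $\Mov^e(X)=\Mov(X)\cap\Eff(X)$.
\end{enumerate}
\end{conjecture}

Here a cone $\Pi$ is a fundamental domain if its translates $g^*\Pi$ cover the given cone, and $\Pi$ and $g^*\Pi$ have disjoint interiors whenever $g^*\neq\id$.

Cantat and Oguiso \cite{CO15} proved the conjecture for general hypersurfaces of multidegree $(2,\dots,2)$ in $(\PP^1)^l$, $l\geq4$. Y\'a\~nez \cite{Yan21} extended their theorem to the following setting. Let $\PP=\PP^{n_1}\times\dots\times\PP^{n_l}$ with $l\geq2$. Let $X=D_1\cap\dots\cap D_m$, where the $D_k$ are ample divisors with $\sum D_k\sim-K_\PP$, and assume that
\begin{equation}\label{hyp}
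m\leq\min_i n_i\qquad\text{and}\qquad d:=\dim X=\sum_i n_i-m\geq3 .
\end{equation}
Put $J=\{j\mid n_j=m\}$. For $j\in J$, forgetting the $j$-th factor is a map of degree two on $X$, and we write $\iota_j\in\Bir(X)$ for its covering involution.

\begin{theorem}\label{main}
If $D_1,\dots,D_m$ are general in their linear systems, then:
\begin{enumerate}
\item[(a)] $\Aut(X)$ is trivial.
\item[(b)] $\Bir(X)$ is the free product of the groups $\langle\iota_j\rangle\simeq\Z/2\Z$, $j\in J$.
\item[(c)] Conjecture \ref{conj} holds for $X$. The cone $\Nef(X)$ is spanned by the hyperplane classes of the factors, and it is a fundamental domain for $\Bir(X)$ on $\Mov^e(X)=\Eff(X)$.
\end{enumerate}
\end{theorem}

This contains the main theorem of Y\'a\~nez \cite[Theorem 1.3]{Yan21}. He assumes $m\leq\min n_i$, $\sum n_i\geq4$ and $\PP\neq\PP^2\times\PP^2$, and these conditions imply \eqref{hyp}. His part (a) says that $\Aut(X)$ is a finite subgroup of $\Aut(\PP)$ acting trivially on $N^1(X)_\R$. Its triviality is left open in \cite[Remark 3.4]{Yan21}, and is proved in \cite{CO15} for very general hypersurfaces in $(\PP^1)^l$. We do not treat the further results of \cite{Yan21} on the boundary of the movable cone and on numerical dimension.

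The proof in \cite{Yan21} uses Koll\'ar's theorem on nef cones of anticanonical divisors \cite[Appendix]{Bor91}, a study of determinantal loci showing that the double covers are small, two theorems of Kawamata on flops \cite{Kaw88,Kaw08}, Vinberg's theory of reflection groups \cite{Vin71}, and a convexity theorem for a subcone of the Tits cone. Wang \cite{Wan20} proves the movable cone conjecture for a larger class of varieties, also using Kawamata's results.

None of these tools is needed here. Beyond the basics of algebraic geometry, we quote only the two classical results of Lefschetz in Theorem \ref{lefschetz}. There are two points.
\begin{itemize}
\item If the general $X$ were preserved by a nontrivial automorphism of $\PP$, a Lefschetz pencil would produce a complete curve in the affine group $\Aut(\PP)$, and this curve would have to be a point. This one argument gives (a) and also replaces the study of the fibres of the double covers.
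\item Minimizing the sum of the coordinates over an orbit moves any effective \emph{real} class into the nef cone. This covers the movable cone with no convexity argument. Applied to the pullback of a very ample class, it also writes any birational map as a word in the $\iota_j$.
\end{itemize}

Several ingredients come from earlier work. The inequalities of Lemma \ref{effective} and the descent on the sum of the coordinates appear, for integral classes, in \cite[Lemma 4.4]{CO15} and \cite[Lemma 4.5]{Yan21}. Formula \eqref{reflection} is \cite[Proposition 3.6]{Yan21}, which follows \cite{Sil91,Ogu14}. Lemma \ref{basic}(2) is due to Skauli (see \cite[Lemma 3.2]{Yan21}). Extending automorphisms across a special fibre is an idea of Matsusaka and Mumford \cite{MM64}. Lefschetz pencils have been used to prove generic triviality of automorphism groups, through their monodromy, by Katz and Sarnak \cite{KS99} and by Lyu and Zhang \cite{LZ24}; we use no monodromy. Freeness is proved by the classical ping-pong argument.

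Section \ref{sec:prelim} collects standard facts and the intersection numbers. Parts (a), (b) and (c) are proved in Sections \ref{sec:aut}, \ref{sec:bir} and \ref{sec:mov}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Calabi--Yau manifolds}

Inside $N^1(X)_\R$, we write $\Eff(X)$ for the convex cone spanned by effective divisors, and call its elements effective classes. The cone $\Mov(X)$ is the closure of the cone spanned by linear systems without fixed components.

Let $\cX$ be a normal variety whose canonical sheaf is generated by a form $\omega$. Recall that $\cX$ is \emph{terminal} if on one resolution, and then on every resolution, $\omega$ vanishes along all exceptional divisors. The next two lemmas are standard (cf.\ \cite[Section 3.8]{KM98}).

\begin{lemma}\label{pseudo}
Let $\cX\to T$ be a projective morphism, with $\cX$ terminal and $K_\cX\sim0$. Then every birational self-map $\phi$ of $\cX$ over $T$ is an isomorphism in codimension one.
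\end{lemma}

\begin{proof}
Resolve the graph of $\phi$ to get projective birational morphisms $\alpha,\beta\colon Z\to\cX$ with $\beta=\phi\alpha$. The poles of the function $\beta^*\omega/\alpha^*\omega$ are $\alpha$-exceptional. Since $\cX$ is normal, this function comes from a regular function on $\cX$, and so has no poles. By symmetry it has no zeros. Thus $\alpha^*\omega$ and $\beta^*\omega$ have the same zeros, which means that $\alpha$ and $\beta$ contract the same divisors.
\end{proof}

Take $T$ to be a point. For a Calabi--Yau manifold $X$ we see that $\Bir(X)$ acts on $\Pic(X)$, with $(gg')^*=g'^*g^*$. This action preserves effective classes, movable classes and spaces of sections.

\begin{lemma}\label{regular}
Let $X$ be a Calabi--Yau manifold, $A$ a very ample divisor and $g\in\Bir(X)$. If $|g^*A|$ is base point free, then $g\in\Aut(X)$.
\end{lemma}

\begin{proof}
Composing $g$ with the embedding by $|A|$ gives the map defined by $|g^*A|$, so $g$ is a morphism. Its Jacobian is a nonzero section of $\OO_X$. Hence $g$ is \'etale of degree one.
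\end{proof}

\begin{theorem}[Lefschetz; see {\cite[Chapters 1 and 2]{Voi03}}]\label{lefschetz}
Let $V$ be a smooth projective variety.
\begin{enumerate}
\item For a smooth ample divisor $R\subset V$, the map $H^q(V,\Z)\to H^q(R,\Z)$ is bijective if $q<\dim R$ and injective if $q=\dim R$.
\item Two general members of a very ample linear system on $V$ span a \emph{Lefschetz pencil}: they meet transversally, and each singular member of the pencil has just one singular point, an ordinary double point.
\end{enumerate}
\end{theorem}

\subsection{Complete intersections in products of projective spaces}

From now on $X$ is general and satisfies \eqref{hyp}. Let $H_i$ be the pullback to $\PP$ of the hyperplane class of $\PP^{n_i}$, and let $h_i=H_i|_X$. Write $D_k\sim\sum_i a_{ki}H_i$, so that
\[
a_{ki}\geq1\qquad\text{and}\qquad\sum_k a_{ki}=n_i+1 .
\]
The group $G=\Aut(\PP)$ is the extension of $\prod\mathrm{PGL}_{n_i+1}$ by the permutations of factors of equal dimension. In particular it is an affine algebraic group. Let $G_X\subset G$ be the stabilizer of $X$.

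\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item $X$ is a Calabi--Yau manifold, $\Pic(X)=N^1(X)=\bigoplus\Z h_i$, and $H^0(X,T_X)=0$.
\item The restriction $H^0(\PP,H_i)\to H^0(X,h_i)$ is bijective. This also holds for singular complete intersections of the same multidegrees.
\item Restriction identifies $G_X$ with the group of automorphisms of $X$ that permute the $h_i$. This group is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Bertini's theorem and adjunction, $X$ is smooth and $K_X\sim0$. Theorem \ref{lefschetz}(1) gives $H^q(X,\Z)=H^q(\PP,\Z)$ for $q<d$, so $h^{q,0}(X)=0$ for $0<q<d$. The claims follow because $d\geq3$ and $T_X\simeq\Omega_X^{d-1}$.

(2) By the Koszul resolution, it is enough to show that $H_i-\sum_{k\in I}D_k$ has no cohomology for $\emptyset\neq I\subseteq\{1,\dots,m\}$. If $I$ is a proper subset, the degree of this class on any factor $j\neq i$ lies in $[-n_j,-1]$. Otherwise its degree on the $i$-th factor is $-n_i$. In both cases the K\"unneth formula applies.

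(3) By (2), the projection $X\to\PP^{n_i}$ is given by the complete system $|h_i|$. So an automorphism that permutes the $h_i$ extends to exactly one element of $G$. The algebraic group $G_X$ therefore acts faithfully on $X$, and it is finite since $H^0(X,T_X)=0$.
\end{proof}

Let $\PP_j=\prod_{i\neq j}\PP^{n_i}$ and let $\pi_j\colon X\to\PP_j$ be the projection. If $j\in J$, then $\dim\PP_j=d$, and one of the $m$ numbers $a_{kj}$ is $2$ while the others are $1$. So $\pi_j$ has degree $\prod_ka_{kj}=2$, and $\iota_j$ is defined.

We always write a class in $N^1(X)_\R$ as $E=\sum e_ih_i$. For $j\in J$ and $i\neq j$, consider the curve class
\[
\gamma_{ij}=h_i^{n_i-1}\prod_{p\neq i,j}h_p^{n_p},
\]
which is the pullback of a line in $\PP_j$. Let $b_{ij}=h_j\cdot\gamma_{ij}$; this is the coefficient of $H_iH_j^{m-1}$ in $D_1\cdots D_m$. Then
\begin{equation}\label{numbers}
E\cdot\gamma_{ij}=2e_i+b_{ij}e_j,\qquad
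b_{ij}=\sum_k a_{ki}\prod_{k'\neq k}a_{k'j}\geq n_i+1 .
\end{equation}

\begin{lemma}\label{effective}
If $E$ is effective and $e_j<0$, then $j\in J$ and $e_i\geq-e_j>0$ for all $i\neq j$.
\end{lemma}

\begin{proof}
The $h_i$ are base point free, so $E$ has nonnegative intersection with any product of $d-1$ of them. If $n_j>m$, we would get
\[
0\leq E\cdot h_j^{n_j-m-1}\prod_{p\neq j}h_p^{n_p}=e_j\prod_k a_{kj}<0 .
\]
So $j\in J$. Now $E\cdot\gamma_{ij}\geq0$ and $b_{ij}\geq2$ give $e_i\geq-e_j$.
\end{proof}

\section{Computing \texorpdfstring{$\Aut(X)$}{Aut(X)}}\label{sec:aut}

We first show that $G_X$ is trivial. Let $Y=D_1\cap\dots\cap D_{m-1}$, with $Y=\PP$ if $m=1$. It is smooth of dimension $d+1$, and $|D_m|$ cuts out a very ample system of anticanonical divisors on it.

\begin{lemma}\label{constant}
Let $\{X_t\}_{t\in\PP^1}$ be a Lefschetz pencil in this system, and let $\tau\colon C\to\PP^1$ be a nonconstant map from a smooth projective curve. If $g\colon C\dashrightarrow G$ is a rational map such that $g(c)$ preserves $X_{\tau(c)}$ for general $c$, then $g$ is constant.
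\end{lemma}

\begin{proof}
Since $C$ is complete and $G$ is affine, it suffices to show that $g$ is regular at each point $c_0\in C$. Let $T$ be a small neighbourhood of $c_0$, and set
\[
\cX=\{(c,x)\in T\times Y\mid x\in X_{\tau(c)}\}.
\]
The fibres of $\cX\to T$ are connected and normal, hence irreducible. By adjunction $K_\cX\sim0$.

The singularities of $\cX$ are locally of the form $z_0^2+\dots+z_d^2=u^r$ with $r\geq2$. Blowing up such a point has discrepancy $d-1>0$ and leaves at most one singular point, of the same form with $r-2$ in place of $r$. So $\cX$ is terminal. By Lemma \ref{pseudo}, the birational map $\phi(c,x)=(c,g(c)x)$ does not contract the fibre $X_0$ over $c_0$.

Up to a fixed permutation of the factors, $g$ is given by matrices $M_1(c),\dots,M_l(c)$. Scale each of them to be regular and nonzero at $c_0$. By Lemma \ref{basic}(2), $X_0$ lies in no member of any $|H_i|$. Its general point therefore avoids the kernels of the $M_i(c_0)$, and $\phi$ is given there by these matrices. If one of them were singular, $\phi$ would send $X_0$ into its intersection with a member of some $|H_i|$, and would thus contract it. So all the $M_i(c_0)$ are invertible, and $g$ is regular at $c_0$.
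\end{proof}

\begin{proposition}\label{linear}
For general $X$, the group $G_X$ is trivial.
\end{proposition}

\begin{proof}
The condition $G_X\neq\{\id\}$ is constructible in $(D_1,\dots,D_m)$. If the proposition fails, this condition holds on a dense open set. Choose $X$ general in that set. Then choose a general $D'\in|D_m|$, and put $X'=Y\cap D'$.

We claim that $G_X\cap G_{X'}=\{\id\}$. Each of the finitely many $g\neq\id$ in $G_X$ moves some point $x\in X$, and some member of $|D_m|$ contains $x$ but not $gx$. So the closed condition $gX'=X'$ fails for general $D'$, which proves the claim.

The divisors $X$ and $X'$ span a Lefschetz pencil $\{X_t\}$ on $Y$, and almost all of its members have nontrivial stabilizer. Hence the constructible set
\[
\{(t,g)\in\PP^1\times G\mid g\neq\id,\ gX_t=X_t\}
\]
contains an irreducible curve that dominates $\PP^1$. Apply Lemma \ref{constant} to the smooth projective model of this curve. We obtain a single $g\neq\id$ that preserves almost all $X_t$, and by continuity all of them. In particular it preserves $X$ and $X'$, contradicting the claim.
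\end{proof}

The action of the involutions now follows without any information on the fibres of $\pi_j$.

\begin{proposition}\label{action}
For $j\in J$ and every class $E$,
\begin{equation}\label{reflection}
\iota_j^*E=-e_jh_j+\sum_{i\neq j}(e_i+b_{ij}e_j)\,h_i .
\end{equation}
\end{proposition}

\begin{proof}
If $\iota_j^*=\id$, then $\iota_j$ is an automorphism by Lemma \ref{regular}, and it lies in $G_X$ by Lemma \ref{basic}(3). This contradicts Proposition \ref{linear}. So $\iota_j^*$ is a nontrivial involution. It fixes $h_i$ for $i\neq j$, because $\pi_j\iota_j=\pi_j$. Therefore $\iota_j^*h_j=-h_j+\sum_{i\neq j}c_ih_i$ for some integers $c_i$.

The divisor classes $h_j$ and $\iota_j^*h_j$ have the same pushforward under $\pi_j$. By the projection formula they have the same degree on $\gamma_{ij}$. By \eqref{numbers} this reads $b_{ij}=2c_i-b_{ij}$, so $c_i=b_{ij}$.
\end{proof}

\begin{corollary}[Theorem \ref{main}(a)]\label{aut}
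$\Nef(X)=\sum_i\R_{\geq0}h_i$, and $\Aut(X)$ is trivial.
\end{corollary}

\begin{proof}
We claim that no $\pi_j$ is finite. For $j\notin J$ this is clear, as $\dim\PP_j<d$. Suppose that $j\in J$ and that $\pi_j$ is finite. It is then a double cover of smooth varieties, so $\iota_j$ is an automorphism whose fixed locus is the smooth ramification divisor $R$. Since $R\sim-\pi_j^*K_{\PP_j}$ is ample and $\dim R\geq2$, the group $H^2(X,\Z)$ injects into $H^2(R,\Z)$. This forces $\iota_j^*=\id$, contrary to \eqref{reflection}.

Thus each $\pi_j$ contracts a curve. On that curve $h_j$ is positive and the other $h_i$ vanish, so nef classes have $e_j\geq0$. As the $h_i$ are nef, this determines $\Nef(X)$. An automorphism permutes the primitive generators $h_i$ of this cone, so $\Aut(X)=G_X=\{\id\}$.
\end{proof}

\section{Computing \texorpdfstring{$\Bir(X)$}{Bir(X)}}\label{sec:bir}

Let $W\subseteq\Bir(X)$ be the subgroup generated by the $\iota_j$. It is trivial if $J=\emptyset$, so that case needs no separate treatment.

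\begin{proposition}\label{descent}
For every $E\in\Eff(X)$ there is a $w\in W$ such that $w^*E$ is nef.
\end{proposition}

\begin{proof}
Put $s(E)=\sum e_i$. By Lemma \ref{effective}, $s$ is nonnegative on effective classes. Write $E=r_1E_1+\dots+r_qE_q$, with real numbers $r_\nu>0$ and effective integral divisors $E_\nu$. For all $w\in W$,
\[
s(w^*E)\in r_1\Z_{\geq0}+\dots+r_q\Z_{\geq0}.
\]
This set has only finitely many elements below any bound, so $s$ attains a minimum on the orbit of $E$. Replace $E$ by a class where the minimum is attained.

Suppose that $e_j<0$ for some $j$. Then $j\in J$ by Lemma \ref{effective}, and \eqref{numbers} gives $\sum_{i\neq j}b_{ij}>\sum_{i\neq j}n_i=d>2$. By \eqref{reflection},
\[
s(\iota_j^*E)-s(E)=e_j\Big(\sum_{i\neq j}b_{ij}-2\Big)<0,
\]
which contradicts minimality. So all $e_j\geq0$, and $E$ is nef.
\end{proof}

\begin{example}
Let $X\subset\PP^3\times\PP^3$ be cut out by general divisors of bidegrees $(1,1)$, $(1,2)$ and $(2,1)$. Then $J=\{1,2\}$ and $b_{12}=b_{21}=7$. Applying $\iota_2^*$ and then $\iota_1^*$ gives
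\[
48h_1-7h_2\ \longmapsto\ -h_1+7h_2\ \longmapsto\ h_1,
\]
and $s$ takes the values $41$, $6$, $1$.
\end{example}

\begin{lemma}\label{pingpong}
Let $w=\iota_{j_1}\cdots\iota_{j_r}$, where $r\geq1$ and consecutive indices are distinct. If $A$ is an ample class, then the $j_r$-th coordinate of $w^*A$ is negative.
\end{lemma}

\begin{proof}
By \eqref{reflection}, $\iota_j^*$ changes the sign of the $j$-th coordinate. All coordinates of $A$ are positive, which settles the case $r=1$. For $r>1$, the effective class $\iota_{j_{r-1}}^*\cdots\iota_{j_1}^*A$ has negative $j_{r-1}$-th coordinate by induction. By Lemma \ref{effective} its $j_r$-th coordinate is positive, and $\iota_{j_r}^*$ makes it negative.
\end{proof}

\begin{corollary}[Theorem \ref{main}(b)]\label{bir}
$\Bir(X)=W$, and this group is the free product of the $\langle\iota_j\rangle$, $j\in J$.
\end{corollary}

\begin{proof}
Let $g\in\Bir(X)$ and $A=\sum h_i$. The class $g^*A$ is effective, so $(gw)^*A=w^*g^*A$ is nef for some $w\in W$. It is then a nonnegative integral combination of the $h_i$, and so it is base point free. By Lemma \ref{regular} and Corollary \ref{aut}, $gw\in\Aut(X)=\{\id\}$. Hence $g\in W$. By Lemma \ref{pingpong}, no nonempty reduced word in the $\iota_j$ is the identity.
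\end{proof}

\section{Movable cone of \texorpdfstring{$X$}{X}}\label{sec:mov}

\begin{corollary}[Theorem \ref{main}(c)]
Conjecture \ref{conj} holds for $X$, with $\Nef(X)$ as the fundamental domain in both parts. Moreover $\Mov^e(X)=\Eff(X)$.
\end{corollary}

\begin{proof}
The cone $\Nef(X)$ is spanned by the $h_i$, so it is rational polyhedral and consists of effective classes. Since $\Aut(X)$ is trivial, this gives part (a) of the conjecture.

For $g\in\Bir(X)$, the cone $g^*\Nef(X)$ is spanned by the classes $g^*h_i$, which are effective and movable. Together with Proposition \ref{descent}, this yields
\[
\Eff(X)\ \subseteq\bigcup_{g\in\Bir(X)}g^*\Nef(X)\ \subseteq\ \Mov^e(X)\ \subseteq\ \Eff(X),
\]
so the three sets are equal. Finally, any $g\neq\id$ is a nonempty reduced word by Corollary \ref{bir}. By Lemma \ref{pingpong}, $g^*$ carries the interior of $\Nef(X)$ outside $\Nef(X)$. This gives part (b) of the conjecture.
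\end{proof}

\begin{thebibliography}{Kaw08}

\bibitem[Bor91]{Bor91} C.~Borcea, \emph{Homogeneous vector bundles and families of Calabi--Yau threefolds II}, with an appendix by J.~Koll\'ar, Proc. Sympos. Pure Math. 52, Part 2, Amer. Math. Soc., 1991.

\bibitem[CO15]{CO15} S.~Cantat and K.~Oguiso, \emph{Birational automorphism groups and the movable cone theorem for Calabi--Yau manifolds of Wehler type via universal Coxeter groups}, Amer. J. Math. 137 (2015), 1013--1044.

\bibitem[KS99]{KS99} N.~Katz and P.~Sarnak, \emph{Random matrices, Frobenius eigenvalues, and monodromy}, Amer. Math. Soc. Colloq. Publ. 45, 1999.

\bibitem[Kaw88]{Kaw88} Y.~Kawamata, \emph{Crepant blowing-up of 3-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. 127 (1988), 93--163.

\bibitem[Kaw97]{Kaw97} Y.~Kawamata, \emph{On the cone of divisors of Calabi--Yau fiber spaces}, Internat. J. Math. 8 (1997), 665--687.

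\bibitem[Kaw08]{Kaw08} Y.~Kawamata, \emph{Flops connect minimal models}, Publ. Res. Inst. Math. Sci. 44 (2008), 419--423.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[LZ24]{LZ24} R.~Lyu and D.~Zhang, \emph{Generic triviality of automorphism groups of complete intersections}, arXiv:2404.11037.

\bibitem[MM64]{MM64} T.~Matsusaka and D.~Mumford, \emph{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. 86 (1964), 668--684.

\bibitem[Mor93]{Mor93} D.~Morrison, \emph{Compactifications of moduli spaces inspired by mirror symmetry}, Ast\'erisque 218 (1993), 243--271.

\bibitem[Ogu14]{Ogu14} K.~Oguiso, \emph{Automorphism groups of Calabi--Yau manifolds of Picard number 2}, J. Algebraic Geom. 23 (2014), 775--795.

\bibitem[Sil91]{Sil91} J.~Silverman, \emph{Rational points on K3 surfaces: a new canonical height}, Invent. Math. 105 (1991), 347--373.

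\bibitem[Vin71]{Vin71} E.~Vinberg, \emph{Discrete linear groups generated by reflections}, Math. USSR Izv. 5 (1971), 1083--1119.

\bibitem[Voi03]{Voi03} C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge Univ. Press, 2003.

\bibitem[Wan20]{Wan20} L.~Wang, \emph{Remarks on nef and movable cones of hypersurfaces in Mori dream spaces}, arXiv:2012.00272.

\bibitem[Y\'a\~n21]{Yan21} J.~I.~Y\'a\~nez, \emph{Birational automorphism groups and the movable cone theorem for Calabi--Yau complete intersections of products of projective spaces}, arXiv:2103.11638. Statement numbers refer to the arXiv version.

\end{thebibliography}

\end{document}
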